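# The Area Law to All Orders in Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the area law for vacuum entanglement survive when the whole instanton series is summed? We prove that it does in compact U(1) lattice gauge theory with the Villain action at weak coupling, in every spacetime dimension $D\ge3$. The bounds are uniform in the volume and need no spectral gap. They cover Polyakov's monopole plasma in 2+1 dimensions and the gapless Coulomb phase in 3+1 dimensions. For half of a large torus, the entropy per boundary link is $\frac12\log\beta+O(1)$, where $\beta$ is the inverse squared coupling. Our main tool is an inequality, valid for any compact gauge group at any coupling, that bounds entanglement by the finite-size free energy of a torus. For non-abelian theories it reduces the area law to a weak thermodynamic estimate.

## 1 Introduction

The area law is one of the organizing principles of many-body entanglement, yet it has been proved for few interacting systems. It holds for gapped spin chains [1] and, by a recent result, for gapped spin systems in two dimensions [2]. These theorems assume a finite local Hilbert space, and their constants depend on the gap. Gauge theories with a continuous group lie outside their reach. Each link carries infinitely many states, and at weak coupling the gap may be exponentially small or absent.

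Bhattacharyya, Hung and Melby-Thompson [3] asked whether instantons respect the area law. For U(1) gauge theory in 2+1 dimensions they expressed the monopole contribution as a formal series on the replica cone, and they worked out its analogue in 1+1 dimensions. They also raised the possibility that large four-dimensional instantons violate the law. A term-by-term analysis cannot settle the matter. At distance $r$ from the conical singularity, the self-energy of a monopole shifts by an amount proportional to $1/r$, which is not integrable over the transverse plane. The aim of this note is to control the full sum.

In section 2 we treat lattice gauge theory with any compact group in $D$ Euclidean dimensions. Let $f$ be the bulk value of $\log Z$ per site, and define

$$F(n)=\log Z(n,\dots,n)-fn^D,\qquad I(N)=\sum_{n=1}^{N}\frac{F(n)}{n^{D-1}} .\tag{1.1}$$

For the vacuum on a spatial torus of even side $N$, we prove

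$$S\le S_{1/2}\le N^{D-2}\,\big(s+2I(N)\big)\qquad\text{for half of the torus,}\tag{1.2}$$

$$S\le C\,a^{D-2}\,\big(s+I(2a)\big)\qquad\text{for a cube of side } a,\ \ N\in2a\mathbb N.\tag{1.3}$$

Here $S$ is the von Neumann entropy, $S_\alpha$ is the Rényi entropy, and $s$ depends only on $D$ and the plaquette weight. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $D$.

Sections 3–5 apply these inequalities to the Villain U(1) theory. Let $|\partial A|$ be the number of links leaving the region $A$. For each $D\ge3$ and all $\beta\ge\beta_0(D)$, we prove

$$\Big|S_\alpha-\tfrac12|\partial A|\log\beta\Big|\le C|\partial A|\Big(1+\frac{\log\beta}{N}\Big)\qquad\text{for half of the torus, }\ \tfrac12\le\alpha\le\infty,\tag{1.4}$$

$$\tfrac12\big(|\partial A|-2D\big)\log\beta-C|\partial A|\ \le\ S\ \le\ C|\partial A|\log\beta\qquad\text{for the cubes of (1.3).}\tag{1.5}$$

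Thus the area law holds with all monopole configurations included. In 2+1 dimensions its coefficient grows only as $\log\beta$, although the correlation length grows exponentially in $\beta$. For non-abelian theories at weak coupling our conclusion remains conditional, as section 5.3 explains.

Thermodynamic bounds on entanglement have a history. For local Hamiltonians, Brandão and Cramer [4] obtain an area law with an extra logarithm when the specific heat is exponentially small. They obtain an extra power of the size when it vanishes as a power of the temperature. Garratt and Abanin [5] refine this approach, with similar losses. Swingle and McGreevy [6] argued heuristically for a strict area law in gapless systems. In our Euclidean setting, (1.2) and (1.3) have no such loss. The bound on $S_{1/2}$ also goes beyond what a gap alone can imply [7]. Terms logarithmic in the coupling are familiar from Gaussian treatments of gauge theory [8–10]. We know of no earlier proof of an area law that includes the monopoles and is uniform in the gap.

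## 2 Entanglement, Casimir energies, and half a replica

### 2.1 The vacuum and its entanglement

Let $G$ be a compact Lie group. We take a strictly positive plaquette weight

$$w=\sum_r d_rc_r\chi_r,\qquad c_r\ge0,\qquad \int w=1,\qquad\sum_r d_r^2\sqrt{c_r}<\infty .$$

The Wilson and heat-kernel weights qualify. Let $w_{1/2}$ be the function with coefficients $\sqrt{c_r}$.

On a torus of sides $n_i$ and volume $V$, the partition function is $Z=\int\prod dg\prod_pw(g_p)$. It equals $\operatorname{Tr}T^{n_i}$ in any direction $i$, with the positive transfer matrix

$$T=\mathcal K^{1/2}\,\mathcal W\,\mathcal K^{1/2}\,\Pi .$$

Here $\mathcal K$ convolves each link with $w$, $\mathcal W$ is the product of the spatial plaquette weights, and $\Pi$ imposes the Gauss law. The vacuum $\Omega$ is the leading eigenvector, which is unique by the Perron–Frobenius theorem.

Since $(\operatorname{Tr}T^n)^{1/n}$ is non-increasing in $n$,

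$$V^{-1}\log Z\ \text{ is non-increasing in each side }n_i.\tag{2.1}$$

Its infimum is $f$. In particular $F(n)\ge0$, and $F(n)/n^D$ is non-increasing.

Entanglement is defined in the extended Hilbert space [11]. Each link is split as $g_{xy}=u_{xy}u_{yx}^{-1}$, and the half-link $u_{xy}$ is assigned to the site $x$. The Hilbert space is then a tensor product over sites. We extend $T$ by including the projector onto functions of the $g_{xy}$.

We use reflection positivity in the following form. Consider the planes fixed by a reflection midway between sites, and let a bar denote reflection combined with complex conjugation.

**(R)** *$T$ is a product of operators acting on one side, each accompanied by its barred image, and of couplings $\sum_\nu O_\nu\otimes\bar O_\nu$ between the layers adjacent to a plane.*

Indeed, $\Pi$ acts site by site, and $\mathcal K^{1/2}$ multiplies the representation $r$ on each half-link by $c_r^{1/4}$. The projector on a split link averages the same right translation on both halves. A plaquette crossing the plane contributes

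$$w(gg'^{-1})=\sum_{r,i,j}d_rc_r\,r_{ij}(g)\,\overline{r_{ij}(g')},$$

where $g$ and $g'$ are the holonomies of its two halves. To justify manipulations of these sums, one may truncate the character expansion and remove the truncation in the resulting trace inequalities.

### 2.2 The pillow geometry

Take the spatial lattice $\mathbb Z_{2a}\times\mathbb Z_N^{D-2}$ and the region $A=\{1\le x_1\le a\}$. Reflection identifies $A$ with its complement, so a wavefunction becomes an operator on the Hilbert space of $A$.

By (R), $T$ maps positive operators to positive operators. The constant wavefunction is a positive operator and overlaps $\Omega$. Applying powers of $T$ shows that $\Omega$ is positive, as in Lieb's argument [12]. Hence $\Omega=\rho_A^{1/2}$, and

$$S_{1/2}=2\log\langle B|\Omega\rangle,\tag{2.2}$$

where $\langle B|$ sets every half-link equal to its mirror image and integrates over it.

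Now define

$$P(a,a')=\langle B|T^{a'}|B\rangle,\qquad a'\ge1 .$$

This is finite because $\mathcal K^{1/2}|B\rangle$ is a continuous function. That function contains $w$ for each mirror pair of links and $w_{1/2}$ for each cut link.

Writing $\Pi$ as an integral over temporal links shows that $P$ is the partition function of the following lattice, times $\mathbb Z_N^{D-2}$. Take two copies of an $a\times a'$ rectangle of sites. Along each of the four sides, join every site to its copy by a link, and fill in the plaquettes. At each corner two joining links bound a face, which has weight $w_{1/2}$.

This is a lattice version of the pillow used in two-dimensional CFT [13]. The description treats the two directions alike, so

$$P(a,a')=P(a',a).\tag{2.3}$$

Let $\lambda(n)$ be the largest eigenvalue of $T$ on $\mathbb Z_n\times\mathbb Z_N^{D-2}$, and set

$$f_N=\lim_{n\to\infty}\frac{\log\lambda(n)}n,\qquad \varepsilon(n)=\log\lambda(n)-nf_N .$$

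Thus $-\varepsilon(n)$ is the Casimir energy, and $\varepsilon(n)\ge0$ by (2.1). Positivity of $T$ gives

$$\lambda(2a)^{a'}\langle B|\Omega\rangle^2\le P(a,a'),\qquad P(a,a'+1)\le\lambda(2a)P(a,a').\tag{2.4}$$

The second inequality says that increasing $a'$ by one raises $\log P(a,a')-2aa'f_N$ by at most $\varepsilon(2a)$. By (2.3), increasing $a$ raises it by at most $\varepsilon(2a')$. We grow the pillow from $(1,1)$ to $(a,a)$ in alternating steps and then use the first inequality. The result is

$$S_{1/2}\le\Phi(a):=\log P(a,a)-2a^2f_N\le s_0+2\sum_{j=1}^a\varepsilon(2j),\tag{2.5}$$

where $s_0=\log P(1,1)-2f_N$.

The smallest pillow has a bounded number of faces per transverse site, and $f_N\ge N^{D-2}f$. Hence $s_0\le sN^{D-2}$ for some $s\ge1$ independent of $N$. For $n\le N$, (2.1) also gives

$$\varepsilon(n)\le N^{D-2}\,n^{1-D}F(n).\tag{2.6}$$

Setting $N=2a$ proves (1.2).

As a check, insert the Casimir energy $\varepsilon(n)=\pi c_{\rm CFT}/6n$ of a two-dimensional CFT into (2.5). The bound grows as $(\pi c_{\rm CFT}/6)\log N$, while the known entropy is $(c_{\rm CFT}/2)\log N$ [14]. The ratio is only $\pi/3$.

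### 2.3 Cubes in a large volume

A small cube has no mirror exchanging it with its complement. We therefore compare it with the same cube in a torus of its own size.

Let $A=\{1,\dots,a\}^{D-1}$. On the spatial torus of side $2a$, let $\sigma$ be the restriction to $A$ of the thermal state $T^{2a}/Z$, where $Z=Z(2a,\dots,2a)$. Let $O_t$ project onto the eigenvalues of $\sigma$ not exceeding $e^{-t}$, and put $p_t=\operatorname{Tr}\sigma O_t$.

**The small torus.** Purify the thermal state by $\Psi=T^a/\sqrt Z$, regarded as a vector in two copies of the Hilbert space. Let $A_0$ be the whole first copy. For $1\le i\le D-1$, let $A_i$ consist of the sites with $1\le x_i\le a$ in both copies. The intersection of these $D$ regions is $A$.

By (2.1),

$$S_{1/2}(A_0)=2\log\operatorname{Tr}T^a-\log Z\le2^DF(a).$$

By (R), $\Psi$ is a positive operator across $A_i$, with trace $P(a,a)/\sqrt Z$. Since $Z\ge e^{4a^2f_{2a}}$, we get $S_{1/2}(A_i)\le2\Phi(a)$. The sum of the $D$ entropies is therefore at most

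$$S_*=2^DF(a)+2(D-1)\Phi(a).$$

Consider the normalized state $O_t\Psi/\sqrt{p_t}$. The projector acts inside every $A_i$, so it cannot increase the sum of the Schmidt coefficients across $A_i$. Each $S_{1/2}(A_i)$ thus rises by at most $-\log p_t$.

Strong subadditivity bounds the entropy of an intersection by the sum of the entropies. In this state it gives $S(A)\le S_*-D\log p_t$. But all eigenvalues on $A$ are now at most $e^{-t}/p_t$, so $S(A)\ge t+\log p_t$. Hence

$$p_t\le e^{-(t-S_*)/(D+1)}.\tag{2.7}$$

**The large torus.** Cut the torus of side $N$ into an even number $k=N/a$ of slabs. By (R), the trace of $T^M$ with an operator inserted in each slab has the form $\operatorname{Tr}X_1\cdots X_k$. The matrix indices are the labels $\nu$ of the couplings on the walls. Barring an insertion replaces $X_j$ by $X_j^\dagger$.

Apply Hölder's inequality once in each spatial direction, and let $M\to\infty$. This gives the chessboard estimate [15],

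$$\langle O_t\rangle_\Omega\le\langle\tilde O\rangle_\Omega^{1/k^{D-1}},$$

where the projector $\tilde O$ is the product of the reflected images of $O_t$ over all cubes. The leading eigenvalue of $T$ is at least $e^{fN^{D-1}}$, so

$$\langle\tilde O\rangle_\Omega\le e^{-2afN^{D-1}}\operatorname{Tr}T^{2a}\tilde O .$$

The inequality $\operatorname{Tr}(XX^\dagger)^{k/2}\le(\operatorname{Tr}XX^\dagger)^{k/2}$, used in each direction, reduces the last trace to the small torus; compare [16]. There $\tilde O\le O_t$, and we obtain

$$\langle O_t\rangle_\Omega^{\,2^{D-1}}\le e^{F(2a)}p_t .\tag{2.8}$$

Positivity of relative entropy, together with (2.7) and (2.8), now yields

$$S(\rho_A)\le-\operatorname{Tr}\rho_A\log\sigma=\int_0^\infty\langle O_t\rangle_\Omega\,dt\le S_*+(D+1)\big(F(2a)+2^{D-1}\big).$$

Since $F(n)/n^D$ is non-increasing, $F(2a)\le2^DF(a)$ and $F(a)\le2a^{D-2}I(a)$. Together with (2.5) and (2.6), this proves (1.3).

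## 3 The U(1) gauge theory: photons and edge modes

### 3.1 The monopole gas

The Villain weight is

$$w(e^{ix})=\sum_{j\in\mathbb Z}e^{-j^2/2\beta+ijx}=\sqrt{2\pi\beta}\sum_{k\in\mathbb Z}e^{-\beta(x+2\pi k)^2/2}.\tag{3.1}$$

Write $b=4\pi^2\beta$ and $\kappa=(D-1)(D-2)/4$. Let $\Delta\ge0$ be the lattice Laplacian, with $\Delta\le4D$. Primes indicate that the zero mode is omitted.

The integers $k$ form a 2-form, and $q=dk$ is the monopole current. Using the exact part of $k$ to unroll the link angles leaves a Gaussian integral over $(D-1)(V-1)$ exact 2-forms.

Its normalization is the covolume of the exact integer 2-forms. This is the product $(\det'\Delta)^{(D-1)/2}$ of the nonzero singular values of $d$, divided by the covolume $(\det'\Delta)^{1/2}V^{(D-3)/2}$ of the closed integer 1-forms. Thus

$$Z=(2\pi\beta)^{\kappa V+\frac{D-1}2}\,V^{\frac{D-3}2}\,({\det}'\Delta)^{-\frac{D-2}2}\;\Theta\,H,\qquad\Theta=\sum_{q\ \rm exact}e^{-\frac b2(q,\Delta^{-1}q)}.\tag{3.2}$$

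The factor $H$ accounts for magnetic flux through the torus. It is the average, in the ensemble $\Theta$, of

$$\prod_{\mu<\nu}\ \sum_{k\in\mathbb Z}\exp\Big[-\frac{bV}{2(n_\mu n_\nu)^2}\big(k+x_{\mu\nu}(q)\big)^2\Big],\tag{3.3}$$

with real shifts $x_{\mu\nu}(q)$.

We repeatedly use a consequence of Poisson summation: a Gaussian sum over a shifted lattice is largest when the shift vanishes. In particular, $H$ is at most a power of $V$. On symmetric tori $|\log H|=o(V)$, so

$$f=\kappa\log2\pi\beta-\frac{D-2}2\int\frac{d^Dk}{(2\pi)^D}\log\Delta(k)+\theta,\qquad\theta=\lim V^{-1}\log\Theta\ge0 .$$

Finite-size corrections to determinants follow from the method of images. If $p_t$ is the heat kernel on $\mathbb Z^D$ and $0<m\le1$, then

$$\log\det(\Delta+m^2)=V\!\int\!\frac{d^Dk}{(2\pi)^D}\log(\Delta+m^2)-V\sum_{v\ne0}J_m(v).\tag{3.4}$$

Here $v$ runs over the periods of the torus, and standard heat-kernel bounds give

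$$J_m(v)=\int_0^\infty\frac{dt}t\,e^{-m^2t}p_t(v)\le C|v|^{-D}e^{-cm|v|}.$$

For $m=0$, (3.4) holds per unit length when one side is infinite. On a symmetric torus of side $n$, the finite-size correction to $\log\det'\Delta$ is $2\log n+O(1)$ [17].

Inserting these facts into (3.2) gives

$$F(n)\le C\log(\beta n)+\log\Theta(n)-\theta n^D.\tag{3.5}$$

Moreover $\Delta^{-1}\ge1/4D$, so $\log\Theta\le CVe^{-b/8D}$ on every torus. Sending the time extent to infinity in (3.2), we find for $n\le N$

$$\varepsilon(n)\le CN^{D-2}\big(n^{1-D}+n\,e^{-b/8D}\big).\tag{3.6}$$

### 3.2 The coefficient of the area term

**Upper bound.** Per transverse site, the smallest pillow has four joining links and $D(D-1)+2$ faces. Each face weight integrates to one and is at most $C\sqrt\beta$. We keep the following faces and bound all others by their maxima:

- three of the four corner faces;
- the $D-2$ plaquettes spanned by the first joining link and a transverse direction;
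- in the first copy, the $D-3$ transverse plaquettes containing the first transverse direction, except those in one layer.

The retained faces can be integrated out one link at a time. For the three groups we use, respectively, the other three joining links, the transverse links of the second copy, and those of the first copy.

There remain $4\kappa+2+(D-3)/N$ faces per site. Since $f\ge\kappa\log\beta-C$,

$$s_0\le N^{D-2}\big[(1+C/N)\log\beta+C\big].\tag{3.7}$$

In particular we may take $s=C\log\beta$.

**Lower bound.** The density matrix $\rho_A$ commutes with the electric fields $E$ on the cut links. Its largest eigenvalue is therefore at most the largest probability of a configuration of $E$.

In the first representation of (3.1), $Z$ is a sum of $e^{-|j|^2/2\beta}$ over integer 2-chains with $\partial j=0$. The field $E$ is the value of $j$ on one layer of temporal plaquettes.

On each flat face of $\partial A$, choose a spanning tree joining neighbouring cut links. Each tree edge, extended by one time step, defines a 3-cell. For an integer combination $v$ of these cells, the shift $j\to j+\partial v$ changes $E$, and different $v$ give different changes. Pairing $v$ with $-v$ shows that the total weight of the shifted configurations, relative to that of $j$, is

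$$\sum_ve^{-|\partial v|^2/2\beta}\cosh\frac{(j,\partial v)}\beta\ \ge\ \sum_ve^{-2D|v|^2/\beta}\ \ge\ \Big(\frac{\pi\beta}{2D}\Big)^{\#\text{tree edges}/2}.$$

Consequently

$$S_\infty\ge\tfrac12\big(|\partial A|-\#\text{faces}\big)\log\frac{\pi\beta}{2D}.\tag{3.8}$$

This gives the lower bounds in (1.4) and (1.5).

**What remains.** For $n\le b^4$ the monopole terms in (3.5) and (3.6) are negligible. It therefore suffices to show, uniformly in large $\beta$, that

$$\sum_{n>b^4}\frac{F(n)}{n^{D-1}}\le C.\tag{3.9}$$

Indeed, (2.6), (3.6) and (3.9) bound the sum in (2.5) by $CN^{D-2}$. With (3.7) and $|\partial A|=2N^{D-2}$, this is the upper bound in (1.4). Similarly, (3.5) and (3.9) give $I(\infty)\le C\log\beta$, and hence (1.5). The next two sections prove (3.9).

## 4 Monopole-instantons in 2+1 dimensions

For $D=3$, the $q$ in (3.2) are the neutral configurations of integer point charges. Let $G(x)$ be the Green's function of $\Delta$ on $\mathbb Z^3$. It satisfies $G(0)=0.2527\ldots$ and $0<G(x)\le G(0)-\frac16$ for $x\ne0$. The monopole fugacity and Polyakov's mass [18] are

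$$z=e^{-bG(0)/2},\qquad m^2=2bz .$$

### 4.1 Below the screening length

Following Göpfert and Mack [19], we first sum over short-distance effects. Put $\ell=\lceil b^3\rceil$ and write $\Delta^{-1}=G_s+\Gamma$, where

$$G_s=\frac1{12}\sum_{k<\ell}\Big(1-\frac\Delta{12}\Big)^k,\qquad\Gamma=\Delta^{-1}\Big(1-\frac\Delta{12}\Big)^\ell .$$

The operator $G_s\ge\frac1{12}$ has range less than $\ell$. On $\mathbb Z^3$ we have $0\le G_s(x)\le G(x)$ and $b\Gamma(0)=O(b/\sqrt\ell)\to0$.

Let $\varphi$ be the Gaussian field of covariance $b\Gamma$ with its constant mode removed. On a torus of side $n>b^4$,

$$\Theta=\int_{-\pi}^\pi\frac{d\vartheta}{2\pi}\,\mathbb E\,e^{U(\vartheta+\varphi)},\qquad e^{U(\varphi)}=\sum_qe^{-\frac b2(q,G_sq)+i(q,\varphi)}.\tag{4.1}$$

The last sum is a hard-core gas of polymers, namely configurations whose support is connected by steps of length at most $\ell$.

For large $\beta$, every nonzero $q$ other than a single unit charge obeys

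$$(q,G_sq)\ge0.3+0.007\,|q|^2 .\tag{4.2}$$

For $|q|^2\ge4$ this follows from $G_s\ge\frac1{12}$. For $|q|^2=2$ and $3$, the bounds on $G$ give $\frac13-o(1)$ and $\frac23-G(0)-o(1)$, respectively.

We use the Kotecký–Preiss theorem [20]. Suppose that for each polymer $q$, the sum of $|\text{activity}(q')|\,e^{|\operatorname{supp}q'|}$ over incompatible $q'$ is at most $|\operatorname{supp}q|$. Then the cluster expansion of the logarithm converges absolutely, and the clusters through a given site have total absolute weight at most one.

The hypothesis holds for the reference activities $e^{-b|q|^2/400}$, since $\ell$ is only a power of $b$. For a cluster $\gamma$, let $q_\gamma$ be its total configuration and $\|\gamma\|$ the sum of $|q|^2$ over its polymers. By (4.2), every cluster except a single monopole is smaller than its reference value by at least $e^{-0.15b-\|\gamma\|}$. Hence

$$U(\varphi)=\sum_x\sum_\gamma\zeta_\gamma\cos(q_{\gamma+x},\varphi),\qquad\zeta_1=2z\,e^{b\Gamma(0)/2},\qquad\sum_{\gamma\ne1}|\zeta_\gamma|e^{\|\gamma\|}\le z^{1.1}.\tag{4.3}$$

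Here clusters are counted modulo translations, $\gamma=1$ denotes the single monopole of either sign, and $\Gamma(0)$ is the value on $\mathbb Z^3$.

In particular $\log\Theta\le3zn^3$. Set $R=\lceil K/m\rceil$, with $K$ a constant to be fixed. Then (3.5) gives

$$\sum_{b^4<n\le R}\frac{F(n)}{n^2}\le C+3zR^2\le C+\frac{CK^2}b .\tag{4.4}$$

### 4.2 Beyond the screening length

Appendix A proves that the theory on a box of Debye size is asymptotically a free massive scalar. Precisely, for fixed $K$ and $n\in\{R,2R\}$,

$$\log Z(n,n,n)=c_\beta n^3-\tfrac12\log\det(\Delta+m^2)+o(1)\qquad(\beta\to\infty),\tag{4.5}$$

with the same $c_\beta$ for both boxes. By (3.4),

$$\omega(R):=8\log Z(R,R,R)-\log Z(2R,2R,2R)\le Ce^{-cK}+o(1),$$

where $C$ and $c$ do not depend on $K$. We fix $K$, and then $\beta_0$, so that $\omega(R)\le1/486$.

This information propagates to all scales by the purity bootstrap of [21], extended to higher dimensions by Grover [22]. We include the short argument.

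Let $2_i\mathbf n$ be the torus $\mathbf n$ with side $i$ doubled. The quantity

$$\delta_i(\mathbf n)=2\log Z(\mathbf n)-\log Z(2_i\mathbf n)\ge0$$

is minus the logarithm of the purity of the normalized spectrum of $T^{n_i}$. The largest normalized eigenvalue is at least $e^{-\delta_i}$. Squaring the spectrum therefore gives, for $\delta_i\le\frac14$,

$$\delta_i(2_i\mathbf n)\le2\big(e^{\delta_i(\mathbf n)}-1\big)^2\le3\delta_i(\mathbf n)^2\le\delta_i(\mathbf n).$$

Doubling two sides in either order gives

$$\delta_i(2_j\mathbf n)\le2\delta_i(\mathbf n)+\delta_j(2_i\mathbf n).$$

Let $\delta^*(R)$ be the largest $\delta_i$ with $n_i=R$ and the other sides in $\{R,2R\}$. By (2.1), $\delta^*(R)\le\omega(R)$. Doubling the three sides in turn gives $\omega(R)\le7\delta^*(R)$.

If $n_i=R$ and $k$ of the other sides equal $4R$ instead, induction on $k$ with the two displayed inequalities gives $\delta_i\le3^k\delta^*(R)$. Since $k\le2$,

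$$\delta^*(2R)\le3\big(9\delta^*(R)\big)^2\le\tfrac12\delta^*(R).$$

Iterating, and using $F(R)=\sum_{k\ge0}8^{-k-1}\omega(2^kR)$ at each dyadic scale, we find $F(2^kR)\le1/486$ for every $k$. Monotonicity of $F(n)/n^3$ then gives $F(n)\le1$ for all $n\ge R$. With (4.4), this proves (3.9) for $D=3$.

## 5 Monopole loops in 3+1 and higher dimensions

For $D\ge4$ the weakly coupled theory is in the gapless Coulomb phase [23]. We show that the monopole free energy nevertheless approaches its bulk value quickly.

### 5.1 An inexpensive infrared cutoff

Fix $n>b^4$ and put $r=\lfloor n^{3/4}\rfloor$. Write $\Delta=4D\sin^2u$ and define

$$Q=\Big(\frac{\sin ru}{r\sin u}\Big)^4,\qquad G_r=\frac{1-Q}\Delta .$$

The function $Q$ is a polynomial in $\Delta$ of degree $2r-2$. It satisfies $0\le Q\le C(r^2\Delta)^{-2}$ and $1-Q\ge c\min(1,r^2\Delta)$. Thus $G_r$ has range less than $2r$, and $c_1\le G_r\le\Delta^{-1}$ with $c_1=c_1(D)>0$.

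On a torus of side $L$, let $\Theta_r(L)$ be the sum of $e^{-b(q,G_rq)/2}$ over all closed integer 3-forms. Clearly $\Theta(n)\le\Theta_r(n)$.

For a converse at large $L$, first restrict $\Theta_r(L)$ to exact forms. This lowers it by at most a power of $L$. Indeed, each cohomology class contributes a shifted copy of the exact lattice times a Gaussian weight for its harmonic part, and these weights sum to at most a power of $L$.

In the restricted ensemble, the shifted-lattice inequality bounds the covariance of $q$ by $(bG_r)^{-1}$. By Jensen's inequality, restoring $\Delta^{-1}$ lowers the logarithm by at most $\frac12\operatorname{Tr}'[Q/(1-Q)]$. Therefore

$$\limsup_{L\to\infty}\frac{\log\Theta_r(L)}{L^D}-\theta\le C\int d^Dk\,\frac Q{1-Q}\le Cr^{-4}\log r .\tag{5.1}$$

### 5.2 Locality of the cut-off gas

We use the standard representation of the monopole gas as a weak gradient interaction [23, 24]. With $\varphi$ a Gaussian 3-form of covariance $b(G_r-c_1)$,

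$$\Theta_r=\mathbb E\sum_{dq=0}e^{-bc_1|q|^2/2+i(q,\varphi)}.$$

Call two 3-cells adjacent if they bound a common 4-cell. The connected components of a closed form are then closed, so the sum is a hard-core polymer gas. As in (4.3), its logarithm is $\sum_{x,\gamma}\zeta_\gamma\cos(q_{\gamma+x},\varphi)$, now with $\sum_\gamma|\zeta_\gamma|e^{\|\gamma\|}\le e^{-cb}$.

Dropping the clusters with $\|\gamma\|>r$ changes $\log\Theta_r$ by at most $e^{-r}$ per site. Every remaining cluster fits in a small box. By the lattice Poincaré lemma [23], $q_\gamma=d\nu_\gamma$, with $\nu_\gamma$ supported in that box and $\|\nu_\gamma\|_1$ bounded by a power of $\|\gamma\|$.

The interaction is thus a function $U=\sum_xU_x$ of $\eta=d^*\varphi$, of range $Cr$. Each $U_x$ has gradient of $\ell^1$ norm at most $Ce^{-cb}$, and the Hessian of $U$ has operator norm at most $Ce^{-cb}$. The covariance $\mathcal M=b\,d^*(G_r-c_1)d$ of $\eta$ has range $Cr$ and satisfies $0\le\mathcal M\le b$.

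Now write

$$V^{-1}\log\mathbb E\,e^U=\int_0^1\langle U_0\rangle_\tau\,d\tau,$$

where $\langle\cdot\rangle_\tau$ is the Gaussian measure weighted by $e^{\tau U}$. This measure is the stationary law of the Langevin equation whose integral form is

$$\eta_t=\eta^0_t+\tau\int_{-\infty}^te^{-(t-t')}\,\mathcal M\,\nabla U(\eta_{t'})\,dt' .$$

Here $\eta^0$ is the Gaussian process of covariance $\mathcal Me^{-|t-t'|}$.

Consider processes stationary in space and time, with the mean-square norm per site. On these the right side is a contraction with constant $Cbe^{-cb}\le\frac12$. Its $k$-th iterate, started from $\eta^0$, therefore gives $\langle U_0\rangle_\tau$ with error $C2^{-k}$.

That iterate depends only on $\eta^0$ within distance $Ckr$. For $k\le cn/r$, its local law is the same on every torus of side $L\ge n$. Hence

$$\big|n^{-D}\log\Theta_r(n)-L^{-D}\log\Theta_r(L)\big|\le Ce^{-cn^{1/4}} .$$

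Combining this with (5.1) and (3.5),

$$F(n)\le C\log(\beta n)+Cn^{D-3}\log n\qquad(n>b^4).\tag{5.2}$$

This proves (3.9) for $D\ge4$ and completes the proof of (1.4) and (1.5).

### 5.3 Comments on non-abelian instantons

Inequalities (1.2) and (1.3) apply to Wilson's SU(2) and SU(3) theories at every coupling. They include instantons of all sizes and require no determinant on the cone. In four dimensions they give the area law whenever

$$F(n)=O(n^{2-\delta})\quad\text{for some }\delta>0 .$$

For the half torus there is another sufficient condition. The quantity $\varepsilon(n)/(nN^{D-2})$ is the thermal pressure at temperature $1/n$, so it is enough that this pressure be $O(n^{-2-\delta})$, uniformly in $N\ge n$.

Both conditions are far weaker than what is expected. A free gas has pressure of order $n^{-4}$, and in a confining theory $F(n)$ should decay exponentially. At strong coupling that decay follows from the convergent cluster expansion [25]. We have not proved either condition for a non-abelian group at weak coupling.

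Our inequalities do constrain the mechanism contemplated in [3]. Large instantons can violate the area law for our regions only if they also make $\sum_nF(n)/n^3$ diverge.

## 6 Conclusions

We bounded vacuum entanglement by quantizing a pillow in its two channels. This replaces the problem of instantons on a cone by that of instantons on a flat torus, where the full series can be controlled. For the weakly coupled Villain theory the result is a strict area law in every dimension $D\ge3$, whether the monopoles screen the photon or leave it massless. For half of the torus we also determined the leading coefficient.

Our regions are cubes and half tori, and the lattice spacing is fixed. General shapes and intermediate couplings remain open, as does the estimate on $F(n)$ needed for weakly coupled Yang–Mills theory.

## Appendix A The monopole gas in a box of Debye size

We prove (4.5). Here constants may depend on $K$, and $V=n^3$ with $n\in\{R,2R\}$. Thus $z$ is of order $1/(bR^2)$.

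Let $\Gamma_n$ be the kernel of $\Gamma$ on the torus, without its zero mode. The standard comparison of periodic and infinite-volume Green's functions gives

$$|\Gamma_n(x)-\Gamma(x)|\le C/R\qquad(|x|\le R/2).\tag{A.1}$$

In particular $b\Gamma_n(0)\to0$. By Parseval's identity, the kernels $\Gamma_n(\cdot)$ and $(\Delta+m^2)^{-1}(0,\cdot)$ have $\ell^2$ norm at most $C\sqrt R$.

Set $\tilde U=U-\mathbb E\,U(\varphi)$ and $y=\vartheta m\sqrt{V/b}$.

**A uniform bound.** The estimate below is in the spirit of [26]. For each cluster put

$$\xi_x=(q_{\gamma+x},\varphi),\qquad e_\gamma=\mathbb E\cos\xi_x,\qquad X_x=\cos\xi_x-e_\gamma,\qquad Y_x=\sin\xi_x .$$

For any field $\psi$, with $\psi^\gamma_x=(q_{\gamma+x},\psi)$,

$$\tilde U(\varphi+\psi)=\sum_{\gamma,x}\zeta_\gamma\Big[X_x-(e_\gamma+X_x)(1-\cos\psi_x^\gamma)-Y_x\sin\psi^\gamma_x\Big].\tag{A.2}$$

Let $h(x)=\mathbb E\,\xi_0\xi_x$, so that $\|h\|_2\le Cb\|\gamma\|^2\sqrt R$. The covariances of $X$ and $Y$ are $e^{-h(0)}(\cosh h-1)$ and $e^{-h(0)}\sinh h$. Both are at most $|h|$ in modulus, and the first is also at most $h^2$. With $\|g\|_\pm^2=(g,(\Delta+m^2)^{\pm1}g)$, it follows that

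$$\mathbb E\Big(\sum_xX_x\Big)^2\le\frac{C\|\gamma\|^4}{z^2},\qquad\mathbb E\big(\|X\|_-^2+\|Y\|_-^2\big)\le\frac{C\|\gamma\|^2}{bz^2}.\tag{A.3}$$

Define

$$\mathcal E(\psi)=b^{-1}\big(\|\nabla\psi\|^2+4m^2\|\sin(\psi/2)\|^2\big).$$

Because the charges are integers, $\|\sin(\psi^\gamma/2)\|\le\|\gamma\|\,\|\sin(\psi/2)\|$. Hence $\sin\psi^\gamma$ and $1-\cos\psi^\gamma$ both have $\|\cdot\|_+$ norm at most $\|\gamma\|\sqrt{b\mathcal E}$.

By (4.3), the terms containing $e_\gamma$ in (A.2) sum to at most $-(m^2/b)\|\sin(\psi/2)\|^2$. We bound the others by the Cauchy–Schwarz inequality and (A.3). For all $\psi$ simultaneously,

$$\tilde U(\varphi+\psi)\le\Xi_0+\Xi_1\sqrt{\mathcal E(\psi)}-\frac{m^2}b\|\sin(\psi/2)\|^2,\tag{A.4}$$

where $\Xi_0$ and $\Xi_1$ depend only on $\varphi$ and have bounded second moments.

Talagrand's transport inequality, in its dual form [27], states that a Gaussian field of covariance $b\Gamma$ obeys

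$$\log\mathbb E\,e^{g(\varphi)}\le\mathbb E\,\sup_u\Big[g(\varphi+u)-\tfrac12\big(u,(b\Gamma)^{-1}u\big)\Big].$$

The supremum is over the range of the covariance. Such $u$ have zero mean, and the subtracted term is at least $\|\nabla u\|^2/2b$.

For $\psi=\vartheta+u$ with $|\vartheta|\le\pi$, the Poincaré inequality gives

$$V\sin^2(\vartheta/2)\le2\|\sin(\psi/2)\|^2+CR^2\|\nabla u\|^2 .$$

Thus $\mathcal E(\psi)\ge cy^2$. Taking $g=2\tilde U(\vartheta+\cdot)$ and using (A.4), we obtain

$$\log\mathbb E\,e^{2\tilde U(\vartheta+\varphi)}\le\mathbb E\sup_u\Big[2\Xi_0+2\Xi_1\sqrt{\mathcal E}-\tfrac12\mathcal E\Big]\le C-cy^2 .\tag{A.5}$$

**The limit.** Fix $y$ and take $\psi=\vartheta$ in (A.2), so that $\mathcal E\le y^2$. The same estimates show that the clusters $\gamma\ne1$ contribute $O(z^{0.1})$ in $L^2$.

Expand the monopole term in Wick powers of $\varphi$. The constant term tends to $-y^2/2$. The linear term vanishes because $\sum_x\varphi_x=0$. The quadratic term is $-(1+o(1))\,z\sum_x:\!\varphi_x^2\!:$, which is bounded in $L^2$. The higher terms have total variance at most

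$$Cz^2V\cdot b\Gamma_n(0)\cdot b^2\|\Gamma_n\|_2^2\to0 .$$

Therefore, in $L^2$,

$$\tilde U(\vartheta+\varphi)=-\frac{y^2}2-z\sum_x:\!\varphi_x^2\!:+\,o(1).$$

The exponential of the left side is bounded in $L^2$ by (A.5). So is that of the explicit terms on the right, since $\operatorname{Tr}'(m^2\Gamma)^2\le C$. The expectations of the two exponentials thus differ by $o(1)$.

The bound (A.5) also justifies integrating over $y$. The Gaussian expectation $\mathbb E\exp(-z\sum:\!\varphi^2\!:)$ is at least one, so the error is a relative one. Hence (4.1) becomes

$$\Theta=(1+o(1))\;e^{\mathbb EU(\varphi)+zbV\Gamma_n(0)}\,\sqrt{\frac{2\pi\beta}{m^2V}}\;{\det}'(1+m^2\Gamma)^{-1/2}.\tag{A.6}$$

**Dependence on the box.** Put $\Gamma_n(0)=\Gamma(0)+\epsilon$, so that $\epsilon=O(1/R)$. The monopole part of the exponent in (A.6) is

$$V\big[2ze^{-b\epsilon/2}+zb\epsilon+zb\Gamma(0)\big]=V\big[2z+zb\Gamma(0)\big]+O(b/R).$$

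Other clusters of diameter at most $R/4$ have the same coefficients as on $\mathbb Z^3$. By (A.1), their expectations differ from the infinite-volume values by $O(z^{1.1}Vb/R)=o(1)$ in total. Larger clusters contribute $O(Ve^{-R/4\ell})$. The exponent is thus $V$ times a box-independent constant, plus $o(1)$.

Poisson summation in (3.3) gives $H=(2\pi\beta)^{-3/2}V^{1/2}(1+o(1))$, uniformly in the shifts, since $R\gg\beta$. Inserting this and (A.6) into (3.2), all non-extensive prefactors combine into a determinant:

$$\log Z=c'_\beta V-\tfrac12\log\det\big(\Delta+m^2-m^2\Delta G_s\big)+o(1).$$

Finally, $\|G_s\|\le\ell$ and $\operatorname{Tr}(\Delta+m^2)^{-1}\le CV$, so

$$\log\det\big(\Delta+m^2-m^2\Delta G_s\big)=\log\det(\Delta+m^2)-m^2VG_s(0)+O(m^4\ell^2V).$$

The second term is extensive with a box-independent coefficient, and the error is $O(m\ell^2)\to0$. This proves (4.5).
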